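\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title{Universality of non-gaussian Dvoretzky-Milman embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a product of two random matrices, both of which may be heavy-tailed, embeds $\ell_2^d$ in an arbitrary $n$-dimensional normed space as well as the gaussian matrix does. Up to the dimension $\eps d^\ast/\log(1/\eps)$, where $d^\ast$ is the critical dimension, either ensemble has expected distortion $O(\eps)$ if and only if the other one does. In particular, the product gives the sharp Dvoretzky-Milman dimension $\eps^2d^\ast$. The inner dimension of the product is of order $(d+\log n)/\eps^2$, which is optimal. Neither rotation invariance nor independence of the entries is required.
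\end{abstract}

\section{Introduction}

By Dvoretzky's Theorem \cite{Dv}, every normed space of high dimension has large subspaces that are almost Euclidean. Milman \cite{Mi} showed that a random subspace will do, and identified the parameter that governs its dimension. Let $\|\cdot\|$ be a norm on $\R^n$ with unit ball $K$, let $K^\circ$ be the polar body, and let $G$ be the standard gaussian vector in $\R^n$. The \emph{critical dimension} is
\[
d^\ast(K)=\left(\frac{\E\|G\|}{R}\right)^2,\qquad\text{where } R=\sup_{t\in K^\circ}\|t\|_2 .
\]
We measure the quality of a linear map $A\colon\R^d\to\R^n$ by its \emph{distortion}
\[
\Delta(A)=\sup_{u\in S^{d-1}}\left|\frac{\|Au\|}{\E\|G\|}-1\right| .
\]
With the dependence on $\eps$ found by Gordon \cite{Go}, Milman's theorem reads as follows (see also \cite{AGM}).

\begin{Theorem}\label{thm:classic}
Let $\GG$ be the $n\times d$ standard gaussian matrix. If $d\le\eps^2d^\ast(K)$, then with probability at least $1-2\exp(-\eps^2d^\ast(K))$, $\Delta(\GG)\le c\eps$, where $c$ is an absolute constant.
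\end{Theorem}

Theorem \ref{thm:classic} fails for a matrix of independent signs, already in $\ell_\infty^n$. Mendelson \cite{Me} proposed to use a product $D\Gamma$ instead, where
\[
\Gamma=\frac1{\sqrt m}\sum_{i=1}^m\inr{X_i,\cdot}e_i\colon\R^d\to\R^m,
\qquad
D=\sum_{i=1}^m\inr{e_i,\cdot}Z_i\colon\R^m\to\R^n ,
\]
and $X_1,\dots,X_m,Z_1,\dots,Z_m$ are independent copies of $X\in\R^d$ and $Z\in\R^n$. He obtained isomorphic embeddings for subgaussian\footnote{A random vector $Y$ is isotropic if it is centred and has identity covariance. It is $L$-subgaussian if $\|\inr{Y,x}\|_{L_p}\le L\sqrt p\,\|\inr{Y,x}\|_{L_2}$ for all $x$ and all $p\ge2$.} $Z$ and $m\ge cn$.

Bartl and Mendelson \cite{BM} then proved an almost isometric result. They assume that $X$ is isotropic and rotation invariant, satisfies $L_4-L_2$ norm equivalence, and that with high probability $\|\Gamma^T\Gamma-I\|_{\op}\le B(d/m)^{2/\alpha}$ for some $\alpha\ge4$. They also assume that the coordinates of $Z$ are iid, symmetric and subgaussian. If $d^\ast(K)\ge c\log n$,
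\begin{equation}\label{eq:BM}
m\sim (d^\ast(K))^\alpha\qquad\text{and}\qquad d\le c\,\frac{\eps^2}{\log(1/\eps)}\,d^\ast(K),
\end{equation}
their conclusion is that $\|D\Gamma u\|=(1\pm c'\eps)\Lambda$ on $S^{d-1}$, for some $\Lambda\sim\E\|G\|$.

It is natural to ask which of these assumptions are needed, and how small $m$ can be. There is also a question that goes beyond Theorem \ref{thm:classic}. The estimate $\eps^2d^\ast(K)$ is sharp only in the worst case, and in many spaces the gaussian matrix does much better. Does $D\Gamma$ keep up with it there as well?

\begin{tcolorbox}
We work under the following assumptions, in which $L\ge1$.
\begin{enumerate}
\item[(A1)] For every $u\in S^{d-1}$, $\E\inr{X,u}^2=1$ and $\E\inr{X,u}^4\le L^4$.
\item[(A2)] There is an orthogonal decomposition $\R^n=E_1\oplus\dots\oplus E_r$ for which
\[
Z=\zeta_1Y_1+\dots+\zeta_rY_r .
\]
Here $Y_l$ is an isotropic, $L$-subgaussian random vector in $E_l$, and $\zeta_l$ is a real random variable with $\E\zeta_l^2=1$ and $\E\zeta_l^4\le L^4$. The vectors $\zeta=(\zeta_l)_{l=1}^r,Y_1,\dots,Y_r$ are independent, but the coordinates of $\zeta$ need not be.
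\end{enumerate}
\end{tcolorbox}

The two extreme cases of (A2) are the most important. Taking $r=1$ and $\zeta=1$ gives \emph{every} isotropic subgaussian vector. Taking $r=n$, the absolute values of the coordinates as $\zeta$, and random signs as the $Y_l$, gives \emph{every} isotropic unconditional vector whose coordinates are bounded in $L_4$.

Write $Z_i=\sum_l\zeta_{il}Y_{il}$. Let $\mathbb X$ be the collection of all the $X_i$ and $\zeta_{il}$, and let $\PP_Y$ and $\E_Y$ be the probability and the expectation given $\mathbb X$. Put
\[
\rho=\max_{l\le r}\ \sup_{u\in S^{d-1}}\left|\frac1m\sum_{i=1}^m\zeta_{il}^2\inr{X_i,u}^2-1\right| .
\]
For a subgaussian $Z$ this is just $\|\Gamma^T\Gamma-I\|_{\op}$. Our main result is the following.

\begin{tcolorbox}
\begin{Theorem}\label{thm:main}
There are constants $c_1,c_2$ that depend only on $L$ for which the following holds. Assume (A1) and (A2), and let
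\[
\frac1n\le\eps\le c_1\qquad\text{and}\qquad m\ge\frac{d+\log n}{\eps^2}.
\]
There is an event $\Omega(\mathbb X)$, of probability at least $1-\PP(\rho>\eps)-\exp(-\eps^2m)$, such that for every realization of $\mathbb X$ in it and every norm on $\R^n$:
\begin{enumerate}
\item[(1)] If $d\le\eps^2d^\ast(K)$, then with $\PP_Y$-probability at least $1-\exp(-\eps^2\min\{m,d^\ast(K)\})$,
\[
\Delta(D\Gamma)\le c_2\eps .
\]
\item[(2)] If $d\le d^\ast(K)$, then
\[
\left|\E_Y\Delta(D\Gamma)-\E\Delta(\GG)\right|
\le c_2\sqrt\eps\left(\eps+\E\Delta(\GG)+\frac{d\log(1/\eps)}{d^\ast(K)}\right)^{1/2}.
\]
\end{enumerate}
\end{Theorem}
\end{tcolorbox}

Part (2) is the universality statement. If $d\le\eps d^\ast(K)/\log(1/\eps)$, it implies that
\begin{equation}\label{eq:equiv}
\eps+\E_Y\Delta(D\Gamma)\sim\eps+\E\Delta(\GG),
\end{equation}
with constants that depend only on $L$. Thus each of the two ensembles has expected distortion $O(\eps)$ exactly when the other one does. For any $d\le d^\ast(K)$, the two expected distortions differ by at most $c(L)\sqrt{\eps\log(1/\eps)}$.

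\begin{Remark}\label{rem:compare}
Part (1) contains the main theorem of \cite{BM}; the restriction $\eps\ge1/n$ is automatic there because $1\le d\le\eps^2d^\ast(K)\le\eps^2n$. It removes the logarithm from \eqref{eq:BM}, identifies $\Lambda$ as $\E\|G\|$, and drops the rotation invariance of $X$ and the independence and symmetry of the coordinates of $Z$. In the setting of \cite{BM} it suffices that
\[
m\ge\max\left\{d\,(B/\eps)^{\alpha/2},\ (d+\log n)/\eps^2\right\}.
\]
If $\alpha=4$ and $d\sim\eps^2d^\ast(K)\ge\log n$, this means $m\sim d^\ast(K)$ rather than $m\sim(d^\ast(K))^4$.
\end{Remark}

\begin{Remark}
For the class described by (A1) and (A2), the condition $\rho\le\eps$ and both terms in the bound on $m$ are necessary up to constants; see Section \ref{sec:lower}. We do not claim that this $m$ is optimal for each individual pair $X,Z$. Also, we do not know whether the last term in (2) can be omitted. It matters only when $d>\eps d^\ast(K)/\log(1/\eps)$.
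\end{Remark}

Let us give two examples before describing the proof.

\begin{Example}[Heavy tails]
Applying Chebyshev's inequality to the Hilbert-Schmidt norm shows that $\PP(\rho>\eps)\le L^8rd^2/(\eps^2m)$. So with only four moments in both factors, $m\sim(rd^2+\log n)/\eps^2$ is always enough.

More integrability gives a smaller $m$. Suppose that $X$ is $L$-subgaussian, put $d_0=d+\log n$ and $M=\eps m/d_0$, and let $m\ge d_0/\eps^2$. The variables $(\zeta_l^2\wedge M)\inr{X,u}^2$ satisfy Bernstein's moment condition with variance $c(L)$ and scale $c(L)M$, and their means are within $L^4/M\le L^4\eps$ of $1$. By Bernstein's inequality and a union bound over $l$ and a $1/4$-net of $S^{d-1}$,
\[
\PP(\rho>c(L)\eps)\le\frac1n+\PP\Big(\max_{i,l}\zeta_{il}^2>M\Big).
\]
Hence, if $Z$ is unconditional and its coordinates are bounded in $L_p$ for some $p\ge4$, one may take
$m\sim d_0/\eps^2+n^{2/(p-2)}(d_0/\eps)^{p/(p-2)}$.
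If the coordinates are subexponential, one may take $m\sim d_0/\eps^2+(d_0/\eps)\log^2n$.
\end{Example}

\begin{Example}[Beyond $\eps^2d^\ast(K)$]
Paouris and Valettas \cite{PV} proved that every normed space has a position in which, for all $\delta>0$,
\[
\PP\big(\big|\|G\|-\E\|G\|\big|>\delta\,\E\|G\|\big)\le C\exp(-c\max\{\delta,\delta^2\}\log n).
\]
Letting $\delta\to\infty$ shows that $d^\ast(K)\ge c'\log n$ in that position. A union bound over an $\eps$-net gives $\E\Delta(\GG)\le C'\eps$ when
\[
1\le d\le c'\frac{\eps}{\log(1/\eps)}\log n .
\]
By \eqref{eq:equiv}, on $\Omega(\mathbb X)$ the same is true of $D\Gamma$, with $m\sim\eps^{-2}\log n$. When $d^\ast(K)\sim\log n$, as it is for the cube, this dimension exceeds the one in \eqref{eq:BM} by a factor of order $1/\eps$.
\end{Example}

The argument in \cite{BM} shows that $\|D\Gamma u\|$ concentrates for each $u$ and that its mean is almost independent of $u$. We compare $D\Gamma$ with $\GG$ directly, replacing the $Y_{il}$ by gaussian vectors in blocks of geometrically increasing size. The starting point is van Handel's convex-order form of Talagrand's comparison theorem \cite{vH}, together with the martingale coupling that Hua, Song and Tudose \cite{HST} used to solve Talagrand's convexity problem.

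Interpolating a smoothed maximum, also by means of Stein kernels, is a well-established technique \cite{Ch,CCK,FK}. The way in which our error term is made to bound itself is in the spirit of Bolthausen's induction \cite{Bo}. The closest comparison result we know of is due to Brazitikos \cite{Br}. He shows, also through concentration of covariance matrices, that the normalized sum of $c\eps^{-2}\log n$ isotropic \emph{log-concave} vectors has expected norm $(1\pm\eps)\E\|G\|$. That result concerns convex functionals, whereas $\Delta$ involves an infimum over the sphere and is not convex.

\section{Preliminaries and a reduction step}

From here on, $c,C,C_1,\dots$ are positive constants that depend only on $L$; the unnumbered ones may change from line to line. We write $a\wedge b=\min\{a,b\}$ and $a_+=\max\{a,0\}$. The symbol $\preceq$ is the semidefinite order, and $y\otimes v$ is the operator $u\mapsto\inr{v,u}y$. We abbreviate $d^\ast=d^\ast(K)$ and normalize the norm so that $\E\|G\|=1$. Thus $R^2=1/d^\ast$.

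\subsection{Preliminaries}

Gordon's inequalities \cite{Go} state that
\[
1-R\sqrt d\le\E\inf_{u\in S^{d-1}}\|\GG u\|\le\E\sup_{u\in S^{d-1}}\|\GG u\|\le1+R\sqrt d .
\]
The infimum and the supremum are $R$-Lipschitz functions of $\GG$. By gaussian concentration, independent copies $\GG_1,\dots,\GG_N$ of $\GG$ therefore satisfy
\begin{equation}\label{eq:gordon}
\delta_N:=\E\max_{\nu\le N}\Delta(\GG_\nu)\le R\left(\sqrt d+\sqrt{2\log(2N)}\right).
\end{equation}

The next lemma is the only information we need about subgaussian vectors.

\begin{Lemma}\label{lem:stein}
There is $\kappa\ge2$, depending only on $L$, with the following property. Let $Y$ be an isotropic, $2L$-subgaussian random vector in a Euclidean space $E$, and assume that $Y$ takes finitely many values. One can construct, jointly with $Y$, a random vector $F\in E$ and a random symmetric operator $\tau$ on $E$ such that:
\begin{enumerate}
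\item[(1)] $(Y+F)/\kappa$ is a standard gaussian vector in $E$;
\item[(2)] $\|\tau\|_{\op}\le\kappa^2$ and $\E\tau=(\kappa^2-1)I$;
\item[(3)] for every $C^2$ function $\phi$ on $E$ with bounded second derivatives,
\[
\E\big(\inr{F,\nabla\phi(F)}\,\big|\,Y\big)=\E\big(\tr(\tau\nabla^2\phi(F))\,\big|\,Y\big).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $G_E$ be standard gaussian in $E$. We use three known results.

By \cite[Theorem 1.1]{vH}, there is $\kappa=\kappa(L)\ge2$ such that $\E f(Y/\kappa)\le\E f(G_E/2)$ for every convex $f$.

Next, by \cite[Section 3]{HST}, if a finitely supported centred vector $Y'$ is dominated in this sense by $(1-\delta)G_E$ for some $\delta>0$, then there is a coupling with $\E(G_E|Y')=Y'$ in which each conditional law of $G_E$ given $Y'$ has a smooth log-concave density with respect to the gaussian measure.

Finally, by Caffarelli's theorem \cite{Ca}, such a law is the image of the gaussian measure under a $1$-Lipschitz map.

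Apply these facts to $Y'=Y/\kappa$ and put $F=\kappa G_E-Y$. Then (1) holds. We may realize $F$ as $f_Y(G')$, where $G'$ is standard gaussian and independent of $Y$, each $f_y$ is $\kappa$-Lipschitz, and $\E f_y(G')=0$.

Let $G''=\lambda G'+\sqrt{1-\lambda^2}\,G'''$, where $\lambda$ is uniform on $[0,1]$, $G'''$ is standard gaussian, and both are independent of each other and of everything else. The gaussian covariance identity states that $\mathrm{Cov}(g_1(G'),g_2(G'))=\E\inr{\nabla g_1(G''),\nabla g_2(G')}$ for Lipschitz functions $g_1,g_2$. Apply it to corresponding coordinates of $f_y$ and $(\nabla\phi)\circ f_y$, and sum. This gives (3), with $\tau$ the symmetric part of $J_Y(G'')J_Y(G')^T$, where $J_y$ is the Jacobian of $f_y$.

Clearly $\|\tau\|_{\op}\le\kappa^2$. For quadratic $\phi$, (3) gives $\E\tau=\E F\otimes F$. This equals $(\kappa^2-1)I$ by (1), because $\E(F|Y)=0$.
\end{proof}

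Fix this $\kappa$ and set $\gamma=1/(48\kappa^2)$.

\subsection{A reduction step}

Put $v_{il}=\zeta_{il}X_i/\sqrt m$, so that
\[
D\Gamma=\sum_{i=1}^m\sum_{l=1}^rY_{il}\otimes v_{il}.
\]
Theorem \ref{thm:main} follows from two statements. The first involves only the vectors $v_{il}$, and it defines the event $\Omega(\mathbb X)$.

\begin{Theorem}\label{thm:partition}
Under the assumptions of Theorem \ref{thm:main} there are deterministic numbers
\[
\theta_j=(1+\gamma)^{j-1}\theta_1\quad(1\le j\le k),\qquad\text{with}\quad\eps^2\le\theta_1\le C\eps^2\quad\text{and}\quad\theta_k\le1/2,
\]
and an event $\Omega(\mathbb X)$ of probability at least $1-\PP(\rho>\eps)-\exp(-\eps^2m)$, on which $\rho\le\eps$ and the following holds. For every $l\le r$ there is a partition of $\{1,\dots,m\}$ into sets $B_{1l},\dots,B_{kl}$ such that for every $j\le k$:
\begin{enumerate}
\item[(P1)] The matrices $\Sigma_{jl}=\sum_{i\in B_{jl}}v_{il}\otimes v_{il}$ satisfy
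\[
\theta_jI+\kappa^2\Sigma_{jl}\preceq2\theta_1I+\Sigma_{1l}+\dots+\Sigma_{j-1,l}.
\]
\item[(P2)] For every $u\in S^{d-1}$, the vector $(\inr{v_{il},u}^2)_{i\in B_{jl}}$ can be written as $x'+x''$, where
\[
\|x'\|_1+\eps\sqrt m\,\|x''\|_2\le C\eps\sqrt{\theta_j}.
\]
\end{enumerate}
\end{Theorem}

The second statement is the comparison with the gaussian matrix. We formulate it for several copies of $D\Gamma$, because that leads to a probability estimate at no extra cost.

\begin{Theorem}\label{thm:compare}
Under the assumptions of Theorem \ref{thm:main}, fix a realization in $\Omega(\mathbb X)$. Let $d\le d^\ast$ and $1\le N\le2\exp(\min\{\eps^2m,d^\ast\})$. If $A_1,\dots,A_N$ are $\PP_Y$-independent copies of $D\Gamma$, then
\[
\Big|\E_Y\max_{\nu\le N}\Delta(A_\nu)-\delta_N\Big|\le C\sqrt{\eps(\eps+\delta_N+h)},
\qquad\text{where } h=\frac{d\log(1/\eps)+\log N}{d^\ast}.
\]
\end{Theorem}

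\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (2) is the case $N=1$ of Theorem \ref{thm:compare}.

For part (1), let $N=\lceil\exp(\eps^2\min\{m,d^\ast\})\rceil$. Since $1\le d\le\eps^2d^\ast$, we have $h\le C\eps^2\log(1/\eps)\le C\eps$, and \eqref{eq:gordon} gives $\delta_N\le C\eps$. Hence $\E_Y\max_\nu\Delta(A_\nu)\le C\eps$. Let $\eta=\PP_Y(\Delta(D\Gamma)>2C\eps)$. By Markov's inequality $(1-\eta)^N\ge1/2$, and therefore $\eta\le1/N$.
\end{proof}

\section{Partitioning the sample---proof of Theorem \ref{thm:partition}}

With only four moments, a small block of the sample may have a very poor empirical covariance. We show that this can be repaired by discarding a few points. The first half of the proof is a PAC-Bayesian argument of the kind used in \cite{Ol,Cat,AZ}. The idea of extracting a well-behaved subsample by convex duality comes from robust statistics; see \cite{DKP}.

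\begin{Lemma}\label{lem:subset}
Let $X_1,\dots,X_M$ be independent copies of a vector that satisfies (A1). Let $d\le q\le M$ and put $\lambda=\sqrt{M/q}$. With probability at least $1-3e^{-q}$ there is $B\subset\{1,\dots,M\}$ such that for every $u\in S^{d-1}$,
\begin{equation}\label{eq:sub1}
\Big|\sum_{i\in B}\inr{X_i,u}^2-M\Big|\le C\sqrt{qM},
\end{equation}
and
\begin{equation}\label{eq:sub2}
\sum_{i\in B}\big(\inr{X_i,u}^2-\lambda\big)_+\le C\sqrt{qM},
\qquad
\sum_{i\in B}\big(\inr{X_i,u}^2\wedge\lambda\big)^2\le CM .
\end{equation}
\end{Lemma}

\begin{proof}
For a matrix $Q\succeq0$, put $x_i(Q)=\inr{QX_i,X_i}/\lambda$. We first show that with probability at least $1-3e^{-q}$, for all $Q\succeq0$ with $\tr Q=1$,
\begin{equation}\label{eq:pac}
\Big|\sum_{i=1}^mx_i(Q)\wedge1-\frac M\lambda\Big|\le Cq
\qquad\text{and}\qquad
\sum_{i=1}^M(x_i(Q)\wedge1)^2\le Cq ,
\end{equation}
where, as everywhere in this proof, the sample size is $m=M$.

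Let $f(x,y)=(\inr{x,y}^2/\lambda)\wedge1$. By (A1), both $\E f^2(X,y)$ and $\big|\E f(X,y)-\|y\|_2^2/\lambda\big|$ are at most $L^4\|y\|_2^4/\lambda^2$. Let $g$ be one of the functions $f,-f,f^2$. Since $e^z\le1+z+z^2$ for $|z|\le1$,
\[
\log\E e^{g(X,y)}\le\E g(X,y)+L^4\|y\|_2^4/\lambda^2 .
\]
Set $\Psi(y)=\sum_ig(X_i,y)-M\log\E e^{g(X,y)}$, and let $\mu_Q$ be the centred gaussian measure with covariance $Q+I/d$. We have $\E\int e^\Psi d\mu_0=1$. So with probability at least $1-3e^{-q}$, $\int e^\Psi d\mu_0\le e^q$ for all three choices of $g$.

If $\tr Q\le1$, the relative entropy of $\mu_Q$ with respect to $\mu_0$ is $\frac12(d\tr Q-\log\det(I+dQ))\le d/2$. By Jensen's inequality, $\int\Psi\,d\mu_Q\le q+d/2$. Moreover, $\int\|y\|_2^2\,d\mu_Q=1+\tr Q$, $\int\|y\|_2^4\,d\mu_Q\le12$ and $M/\lambda^2=q$. It follows that
\begin{equation}\label{eq:pac2}
\Big|\sum_i\int f(X_i,y)\,d\mu_Q-\frac{M(1+\tr Q)}\lambda\Big|\le Cq,
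\qquad
\sum_i\int f^2(X_i,y)\,d\mu_Q\le Cq .
\end{equation}

Let $z_i=\|X_i\|_2^2/(d\lambda)$ and let $g_0$ be a standard gaussian variable. Under $\mu_Q$, $\inr{X_i,y}^2/\lambda$ is distributed as $(x_i(Q)+z_i)g_0^2$. Since $\PP(|g_0|\ge1)\ge1/4$, the second inequality in \eqref{eq:pac2} gives
\[
\sum_i\big((x_i(Q)+z_i)\wedge1\big)^2\le Cq .
\]
This proves the second part of \eqref{eq:pac}. The function $\psi(z)=\E(zg_0^2\wedge1)$ satisfies $|\psi(z)-z\wedge1|\le3(z\wedge1)^2$ for $z\ge0$. Hence, for $x,z\ge0$,
\[
|\psi(x+z)-\psi(z)-x\wedge1|\le7\big((x+z)\wedge1\big)^2 .
\]
The first part of \eqref{eq:pac} follows by comparing the first inequality in \eqref{eq:pac2} for $Q$ with the same inequality for the zero matrix.

\vspace{0.5em}
Now assume \eqref{eq:pac}. Let $Q^\ast$ maximize $\sum_i\log(1+x_i(Q))$ over all $Q\succeq0$ of trace $1$. Put $x_i^\ast=x_i(Q^\ast)$ and $\omega_i=1/(1+x_i^\ast)$. Fix $u\in S^{d-1}$ and let $x_i=x_i(u\otimes u)$. Differentiating along the segment from $Q^\ast$ to $u\otimes u$ shows that
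\[
\sum_i\omega_ix_i\le\sum_i\omega_ix_i^\ast\le\sum_ix_i^\ast\wedge1\le\frac M\lambda+Cq .
\]
On the other hand, $1-\omega_i\le x_i^\ast\wedge1$. By \eqref{eq:pac} and the Cauchy-Schwarz inequality,
\[
\sum_i\omega_i(x_i\wedge1)\ge\sum_ix_i\wedge1-\sum_i(x_i^\ast\wedge1)(x_i\wedge1)\ge\frac M\lambda-Cq .
\]
Subtracting, we find that $\sum_i\omega_i(x_i-1)_+\le Cq$.

Let $B=\{i:x_i^\ast\le1\}$. This set does not depend on $u$, we have $\omega_i\ge1/2$ on it, and $|B^c|\le Cq$ by \eqref{eq:pac}. Therefore
\[
\sum_{i\in B}(x_i-1)_+\le Cq\qquad\text{and}\qquad\Big|\sum_{i\in B}x_i\wedge1-\frac M\lambda\Big|\le Cq .
\]
Since $\lambda q=\sqrt{qM}$ and $\lambda^2q=M$, these two estimates and \eqref{eq:pac} give \eqref{eq:sub1} and \eqref{eq:sub2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partition}]
Put $q=C_1\eps^2m$ with $C_1=3+\log(12/\gamma)$. Let $\theta_1=C_2\eps^2$, where $C_2\ge1/\gamma$ is chosen below. Taking $c_1$ small, we may assume that $\theta_1\le1/4$.

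Set $\theta_j=(1+\gamma)^{j-1}\theta_1$ and $m_j=\lceil4\gamma\theta_jm\rceil\le8\gamma\theta_jm$. Let $k\ge2$ be the largest integer for which $m_1+\dots+m_{k-1}\le m$. Split $\{1,\dots,m\}$ into intervals $I_1,\dots,I_{k-1}$ of lengths $m_1,\dots,m_{k-1}$, adding the remaining indices to the last interval. Fewer than $m_k$ indices are added, so
\begin{equation}\label{eq:sizes}
4\gamma\theta_jm\le|I_j|\le24\gamma\theta_jm\qquad(j<k).
\end{equation}
Since $\gamma(\theta_1+\dots+\theta_{j-1})=\theta_j-\theta_1$, summing \eqref{eq:sizes} gives $1/24\le\theta_k\le1/2$. Also $\theta_1\ge n^{-2}$, and thus $k-1\le4\gamma^{-1}\log n$.

Each $\zeta_lX$ satisfies (A1) with $L^2$ in place of $L$. Apply Lemma \ref{lem:subset} to $(\zeta_{il}X_i)_{i\in I_j}$ for every $j<k$ and $l\le r$. Here $C_2$ is chosen so large that $|I_j|\ge q$ and the right-hand side of \eqref{eq:sub1} is at most $|I_j|/2$. As $\eps^2m\ge1+\log n$, the probability that one of these applications fails is at most $12\gamma^{-1}n^2e^{-q}\le\exp(-\eps^2m)$.

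Let $\Omega(\mathbb X)$ be the event that none of them fails and that $\rho\le\eps$. On that event, let $B_{jl}\subset I_j$ be the resulting sets, and let $B_{kl}$ consist of all the discarded indices.

For $j<k$, \eqref{eq:sub1} and \eqref{eq:sizes} give
\[
2\gamma\theta_jI\preceq\Sigma_{jl}\preceq48\gamma\theta_jI=\kappa^{-2}\theta_jI .
\]
For the last block, \eqref{eq:sub1} and $\rho\le\eps$ give
\[
\Sigma_{kl}\preceq\Big(\eps+\frac Cm\sum_{j<k}\sqrt{q|I_j|}\Big)I\preceq C\eps I\preceq\kappa^{-2}\theta_kI,
\]
provided that $c_1$ is small enough. So for every $j\le k$, the left-hand side of (P1) is at most $2\theta_jI$, and its right-hand side is at least $2\theta_1I+2(\theta_j-\theta_1)I=2\theta_jI$.

For $j<k$, (P2) follows from \eqref{eq:sub2}, because $\sqrt{q|I_j|}/m\le C\eps\sqrt{\theta_j}$. For $j=k$, take $x''=0$ and use $\Sigma_{kl}\preceq C\eps I$ and $\theta_k\ge1/24$.
\end{proof}

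\section{Comparison with the gaussian matrix---proof of Theorem \ref{thm:compare}}

The realization of $\mathbb X$ is fixed throughout this section, and $\E$ refers to all the remaining randomness.

\subsection{Highlights of the proof}

By Lemma \ref{lem:stein}, adding $F$ turns $Y$ into a gaussian vector. Conditionally on $Y$, the vector $F$ acts like a gaussian vector whose covariance is the bounded random matrix $\tau$. Suppose that our matrix already contains an independent gaussian component. We can then trade part of that component for the vectors $F$ in one block, which makes the block gaussian and enlarges the component. Property (P1) ensures that the component is always large enough for the next block.

The cost of the $j$-th step is the product of two factors. The first is the fluctuation of a weighted sum of the matrices $\tau$, and by (P2) it is of order $\eps\sqrt{\theta_j}$. The second is an averaged Laplacian of the norm. The obvious bound on the Laplacian is $\theta_j^{-1/2}$, and it would lead to a total error of $\eps\log(1/\eps)$.

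\begin{tcolorbox}
The Laplacian can also be bounded in terms of the \emph{distortion} of the interpolating matrices. Thus the largest expected distortion along the interpolation satisfies an inequality in which it appears on both sides, and solving that inequality removes the logarithm.
\end{tcolorbox}

\subsection{Preliminary estimates}

We may assume that each $Y_l$ is $2L$-subgaussian, isotropic and finitely valued. Indeed, let $Y'$ be the conditional expectation of $Y_l$ with respect to a fine finite $\sigma$-algebra. Then $(\mathrm{Cov}\,Y')^{-1/2}Y'$ has these properties and is arbitrarily close to $Y_l$ in $L_2$, and $\Delta$ is a Lipschitz function.

View $A=(A_1,\dots,A_N)$ as one operator from $\R^d\oplus\dots\oplus\R^d$ to $\R^n$. Let $\mathcal M$ be the space of such operators, with the Hilbert-Schmidt inner product. In this section $\GG$ is the standard gaussian element of $\mathcal M$. Using a single index $\iota=(i,l,\nu)$, write
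\[
A=\sum_\iota Y_\iota\otimes v_\iota .
\]
Here the $Y_\iota$ are independent, $Y_\iota$ is a copy of $Y_l$, and $v_\iota$ is the vector $v_{il}$ placed in the $\nu$-th summand. Let $P_\iota$ be the orthogonal projection onto $E_l$, and let $\mathcal B_j=\{(i,l,\nu):i\in B_{jl}\}$.

Denote by $\mathcal C_j$ the covariance operator of $\sum_{\iota\in\mathcal B_j}Y_\iota\otimes v_\iota$ on $\mathcal M$. It is the orthogonal direct sum, over $l$ and $\nu$, of the operators of right multiplication by $\Sigma_{jl}$ on maps from $\R^d$ to $E_l$. Put $a^2=\kappa^2-1$. By (P1) and since $\rho\le\eps$,
\begin{equation}\label{eq:Q}
\mathcal Q_j:=2\theta_1I+\mathcal C_1+\dots+\mathcal C_{j-1}-a^2\mathcal C_j\succeq\theta_jI,
\qquad
\|\mathcal C_1+\dots+\mathcal C_k-I\|_{\op}\le\eps .
\end{equation}

Let $U$ be the union of the unit spheres of the $N$ summands. Let $W\subset U$ be a union of $\eps$-nets of these spheres, with $|W|\le N(3/\eps)^d$. For $S\in\mathcal M$, put $\Delta_W(S)=\max_{u\in W}|\|Su\|-1|$ and define $\Delta_U$ in the same way. By the triangle inequality,
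\begin{equation}\label{eq:net}
\Delta_W\le\Delta_U\le\Delta_W+2\eps(1+\Delta_W).
\end{equation}
Note that $\E\Delta_U(\GG)=\delta_N$. By \eqref{eq:gordon},
\[
w:=\E\max_{u\in U}\|\GG u\|\le1+\delta_N\le C .
\]
If $\mathcal T$ is a linear operator on $\mathcal M$, then $\|\mathcal T\|_{\op}\GG$ is distributed as the sum of $\mathcal T\GG$ and an independent centred gaussian element. By Jensen's inequality,
\begin{equation}\label{eq:dom}
\E\max_{u\in U}\|(\mathcal T\GG)u\|\le\|\mathcal T\|_{\op}\,w .
\end{equation}

Apply Lemma \ref{lem:stein} in $E_l$ to obtain independent triples $(Y_\iota,F_\iota,\tau_\iota)$, extending $\tau_\iota$ by zero on $E_l^\perp$. The matrices $T_\iota=\tau_\iota-a^2P_\iota$ are independent, centred and symmetric, and $\|T_\iota\|_{\op}\le2\kappa^2$. Put
\[
\xi_j=\max_{u,u'\in U}\Big\|\sum_{\iota\in\mathcal B_j}\inr{v_\iota,u}\inr{v_\iota,u'}T_\iota\Big\|_{\op}.
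\]

\begin{Lemma}\label{lem:xi}
For every $j\le k$, $\|\xi_j\|_{L_2}\le C\eps\sqrt{\theta_j}$.
\end{Lemma}

\begin{proof}
The sum vanishes unless $u$ and $u'$ belong to the same summand, and it is block diagonal with respect to the spaces $E_l$. Let $\mathcal N$ be a $1/4$-net of $S^{d-1}$ with $|\mathcal N|\le9^d$. The norm of a symmetric $d\times d$ matrix is at most twice the largest absolute value of its quadratic form on $\mathcal N$. Apply this to the matrices $\sum_{i\in B_{jl}}\inr{T_{(i,l,\nu)}y,y}v_{il}\otimes v_{il}$, $y\in S^{n-1}$, to obtain
\[
\xi_j\le2\max_{l,\nu}\ \max_{u\in\mathcal N}\Big\|\sum_{i\in B_{jl}}\inr{v_{il},u}^2T_{(i,l,\nu)}\Big\|_{\op}.
\]
Split the coefficients as in (P2). The contribution of $x'$ is at most $2\kappa^2\|x'\|_1$. For $x''$, the matrix Hoeffding inequality \cite[Theorem 1.3]{Tr} gives, for $z>0$,
\[
\PP\Big(\Big\|\sum_ix_i''T_{(i,l,\nu)}\Big\|_{\op}>z\kappa^2\|x''\|_2\Big)\le2n\exp(-z^2/32).
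\]
There are at most $rN9^d$ triples $(l,\nu,u)$, and $\log(2n\cdot rN9^d)\le C\eps^2m$. The claim follows from the union bound, tail integration and (P2).
\end{proof}

Next we introduce a smooth version of $\Delta_W$. Let $V(x)=\E\|x+\eps G\|$. This function is smooth and convex, its Hessian is bounded, $\nabla V$ takes values in $K^\circ$, and $\|x\|\le V(x)\le\|x\|+\eps$. For $\beta>0$ set
\[
\Phi(S)=\frac1\beta\log\sum_{\alpha}\exp\big(\beta\sigma_\alpha(V(Su_\alpha)-1)\big),
\]
where $\alpha=(u_\alpha,\sigma_\alpha)$ ranges over $W\times\{-1,1\}$. Writing $b=\beta R^2$, we have
\begin{equation}\label{eq:soft}
|\Phi-\Delta_W|\le\eps+\frac{\log(2|W|)}\beta\le\eps+\frac{Ch}b .
\end{equation}
Let $p_\alpha=p_\alpha(S)$ be the probability weights that are proportional to the terms of the sum. Put
\[
y_\alpha=\sigma_\alpha\nabla V(Su_\alpha)\qquad\text{and}\qquad\mathcal L(S)=\sum_\alpha p_\alpha\tr\nabla^2V(Su_\alpha).
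\]
Then $\|y_\alpha\|_2\le R$ and $\nabla\Phi=\sum_\alpha p_\alpha\,y_\alpha\otimes u_\alpha$. The Hessian at $0$ of the function $x\mapsto\Phi(S+x\otimes v)$ on $\R^n$ is
\begin{align*}
H_v(S)={}&\sum_\alpha p_\alpha\inr{v,u_\alpha}^2\big(\sigma_\alpha\nabla^2V(Su_\alpha)+\beta\,y_\alpha\otimes y_\alpha\big)\\
&-\beta\sum_{\alpha,\alpha'}p_\alpha p_{\alpha'}\inr{v,u_\alpha}\inr{v,u_{\alpha'}}\,y_\alpha\otimes y_{\alpha'} .
\end{align*}
Since $\nabla^2V\succeq0$, it follows that for every $S\in\mathcal M$,
\begin{equation}\label{eq:hess}
\Big|\sum_{\iota\in\mathcal B_j}\tr\big(H_{v_\iota}(S)T_\iota\big)\Big|\le\xi_j\,(\mathcal L(S)+2b).
\end{equation}

\begin{Lemma}\label{lem:laplace}
Fix $S_0\in\mathcal M$ and $0<\theta\le1$. Let $S=S_0+\sqrt\theta\,\GG$ and $\widetilde S=(S+\sqrt\theta\,\GG)/\sqrt{1+3\theta}$, with the same $\GG$ in both. Then
\[
\E\mathcal L(S)\le2b+\min\left\{\frac w{\sqrt\theta},\ \frac32+\frac{\eps+\E\Delta_W(S)+2\E\Delta_W(\widetilde S)}\theta\right\}.
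\]
\end{Lemma}

\begin{proof}
Consider the vector field $\Xi(S)=\sum_\alpha p_\alpha\nabla V(Su_\alpha)\otimes u_\alpha$ on $\mathcal M$. The gradient $\nabla p_\alpha=\beta p_\alpha(y_\alpha\otimes u_\alpha-\nabla\Phi)$ has Hilbert-Schmidt norm at most $2\beta Rp_\alpha$. Hence $|\mathrm{div}\,\Xi-\mathcal L|\le2b$. By gaussian integration by parts,
\[
\E\mathcal L(S)\le2b+\frac1{\sqrt\theta}\,\E\sum_\alpha p_\alpha\inr{\nabla V(Su_\alpha),\GG u_\alpha}.
\]
The first bound follows because $\nabla V\in K^\circ$. For the second, the convexity of $V$ implies that for $u\in W$,
\begin{align*}
\sqrt\theta\inr{\nabla V(Su),\GG u}&\le V(Su+\sqrt\theta\,\GG u)-V(Su)\\
&\le\eps+\sqrt{1+3\theta}\,\big(1+\Delta_W(\widetilde S)\big)-1+\Delta_W(S).
\end{align*}
It remains to use $\sqrt{1+3\theta}\le\min\{2,1+3\theta/2\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:compare}}

\noindent\underline{\bf Step 1 --- the interpolation.}
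Let $G_\iota$ be standard gaussian vectors in the ranges of the $P_\iota$. We take these vectors, $\GG$ and the triples $(Y_\iota,F_\iota,\tau_\iota)$ to be independent. For $j\le k$ and $s,t\in[0,1]$, put
\begin{align*}
A_{j,s,t}={}&t\sum_{\iota\in\mathcal B_j}\big(Y_\iota+\sqrt s\,F_\iota+a\sqrt{1-s}\,G_\iota\big)\otimes v_\iota
+t\sum_{\iota\in\mathcal B_{j+1}\cup\dots\cup\mathcal B_k}Y_\iota\otimes v_\iota\\
&+\big(t^2\mathcal Q_j+(1-t^2)I\big)^{1/2}\GG .
\end{align*}
The parameter $t$ makes this family closed under the operation $S\mapsto\widetilde S$ of Lemma \ref{lem:laplace}.

By Lemma \ref{lem:stein}, at $s=1$ the first sum is gaussian with covariance $t^2\kappa^2\mathcal C_j$. Since
\[
\mathcal Q_j+\kappa^2\mathcal C_j=2\theta_1I+\mathcal C_1+\dots+\mathcal C_j=\mathcal Q_{j+1}+a^2\mathcal C_{j+1},
\]
the operators $A_{j,1,t}$ and $A_{j+1,0,t}$ have the same distribution for $j<k$.

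At one end of the path, $A_{1,0,1}$ is distributed as $A+\sqrt{2\theta_1}\,\GG$. At the other end, $A_{k,1,t}$ is distributed as $\mathcal C^{1/2}\GG$, where $\|\mathcal C-I\|_{\op}\le\eps+2\theta_1$ by \eqref{eq:Q}. Thus, by \eqref{eq:dom},
\begin{equation}\label{eq:ends}
|\E\Delta_W(A_{1,0,1})-\E\Delta_W(A)|\le C\eps,
\qquad
|\E\Delta_W(A_{k,1,t})-\E\Delta_W(\GG)|\le C\eps .
\end{equation}
Define the finite number
\[
\mathcal E=\eps+\sup_{j,s,t}\E\Delta_W(A_{j,s,t}).
\]

\vspace{0.5em}
\noindent\underline{\bf Step 2 --- the cost of one block.}
Fix $j$ and $t$, let $0<s<1$, and write $S=A_{j,s,t}$. Apply Lemma \ref{lem:stein}(3) to each $F_\iota$ and gaussian integration by parts to each $G_\iota$, conditioning on the other variables. This gives
\begin{align*}
\frac d{ds}\E\Phi(S)
&=\frac t2\sum_{\iota\in\mathcal B_j}\E\inr{\nabla\Phi(S)v_\iota,\ \frac{F_\iota}{\sqrt s}-\frac{aG_\iota}{\sqrt{1-s}}}\\
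&=\frac{t^2}2\sum_{\iota\in\mathcal B_j}\E\tr\big(H_{v_\iota}(S)T_\iota\big).
\end{align*}
By \eqref{eq:hess}, the absolute value of this derivative is at most $\E\,\xi_j(\mathcal L(S)+2b)$.

By \eqref{eq:Q}, $t^2\mathcal Q_j+(1-t^2)I\succeq\theta_jI$. Without changing the joint law of $S$ and $\xi_j$, we may therefore write $S=S_0+\sqrt{\theta_j}\,\GG'$, where $\GG'$ is standard gaussian and independent of $(S_0,\xi_j)$. Adding $\sqrt{\theta_j}\,\GG'$ once more increases the covariance of the gaussian term by $3\theta_jI$. Hence
\[
\widetilde S=\frac{S+\sqrt{\theta_j}\,\GG'}{\sqrt{1+3\theta_j}}
\quad\text{is distributed as }A_{j,s,t'},\quad\text{where } t'=\frac t{\sqrt{1+3\theta_j}} .
\]

Apply Lemma \ref{lem:laplace} conditionally on $(S_0,\xi_j)$, and denote the second term in the minimum by $\Upsilon$. Then $\Upsilon\ge0$ and $\E\Upsilon\le3/2+3\mathcal E/\theta_j$. A minimum is at most the geometric mean of its two terms, so by the Cauchy-Schwarz inequality,
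\[
\E\,\xi_j\mathcal L(S)\le\E\,\xi_j\left(2b+w^{1/2}\theta_j^{-1/4}\Upsilon^{1/2}\right)
\le\|\xi_j\|_{L_2}\left(2b+C\theta_j^{-1/4}\Big(1+\frac{\mathcal E}{\theta_j}\Big)^{1/2}\right).
\]
Combining this with Lemma \ref{lem:xi} yields the following.

\begin{tcolorbox}
For every $j\le k$, $t\in[0,1]$ and $0<s<1$,
\begin{equation}\label{eq:cost}
\Big|\frac d{ds}\E\Phi(A_{j,s,t})\Big|\le C\eps\left(b\,\theta_j^{1/2}+\theta_j^{1/4}+\mathcal E^{1/2}\theta_j^{-1/4}\right).
\end{equation}
\end{tcolorbox}

\vspace{0.5em}
\noindent\underline{\bf Step 3 --- summing over the blocks.}
The numbers $\theta_j$ form a geometric progression of ratio $1+\gamma$ in $[\eps^2,1/2]$. So the sum over $j$ of the right-hand side of \eqref{eq:cost} is at most $C(b\eps+\eps+\sqrt{\eps\mathcal E})$. Integrate \eqref{eq:cost} along the path from $A_{j,s,t}$ to $A_{k,1,t}$, and use \eqref{eq:soft} and \eqref{eq:ends}. For all $j,s,t$ we obtain
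\[
|\E\Delta_W(A_{j,s,t})-\E\Delta_W(\GG)|\le C\Big(\eps+b\eps+\frac hb+\sqrt{\eps\mathcal E}\Big).
\]
Choose $\beta$ so that $b=\sqrt{h/\eps}$. Since $\mathcal E\ge\eps$,
\begin{equation}\label{eq:boot}
|\E\Delta_W(A_{j,s,t})-\E\Delta_W(\GG)|\le C\big(\sqrt{\eps h}+\sqrt{\eps\mathcal E}\big).
\end{equation}
Taking the supremum over $j,s,t$ gives $\mathcal E\le\eps+\delta_N+C\sqrt{\eps h}+C\sqrt{\eps\mathcal E}$, and therefore $\mathcal E\le C(\eps+\delta_N+h)$.

Substitute this in \eqref{eq:boot} for $(j,s,t)=(1,0,1)$. By \eqref{eq:ends},
\[
|\E\Delta_W(A)-\E\Delta_W(\GG)|\le C\sqrt{\eps(\eps+\delta_N+h)} .
\]
Finally, $\delta_N\le C$ and $h\le C\log(1/\eps)$, so both expectations are bounded by a constant. By \eqref{eq:net}, replacing $W$ by $U$ changes each of them by at most $C\eps$. As $\Delta_U(A)=\max_\nu\Delta(A_\nu)$, the proof is complete.
\qed

\section{Lower bounds on the intermediate dimension}\label{sec:lower}

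The condition on $\rho$ cannot be avoided. Suppose that $Y_l$ is gaussian and that $\dim E_l$ is much larger than $d/\eps^2$. Take a norm that is very close to the Euclidean norm of the projection onto $E_l$. By Theorem \ref{thm:classic}, with high probability and uniformly in $u\in S^{d-1}$,
\[
\frac{\|D\Gamma u\|}{\E\|G\|}=(1+o(\eps))\Big(\frac1m\sum_{i=1}^m\zeta_{il}^2\inr{X_i,u}^2\Big)^{1/2}.
\]
So a distortion of $O(\eps)$ for every norm forces $\rho=O(\eps)$. If $\zeta=1$ and $X$ is gaussian, then $\rho$ is typically of order $\sqrt{d/m}$, and thus $m\ge cd/\eps^2$ is necessary.

The term $\eps^{-2}\log n$ is needed as well. This is so even when $d=2$, both vectors are symmetric and subgaussian, $d^\ast(K)$ is much larger than $\log n$, and any normalization $\Lambda$ is allowed.

\begin{Proposition}\label{prop:lower}
There are absolute constants $L,C_1,C_2,C_3$ and a bounded, symmetric, isotropic vector $X$ in $\R^2$ for which the following holds. If $n=k^2\ge C_1$, there are an isotropic, symmetric, $L$-subgaussian vector $Z$ in $\R^n$ and a norm with $d^\ast(K)\sim\sqrt n$ such that whenever $C_2\log n\le m\le\sqrt n$, with probability at least $1/2$,
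\[
\|\Gamma^T\Gamma-I\|_{\op}\le\frac{C_3}{\sqrt m}
\qquad\text{and}\qquad
\|D\Gamma e_2\|\ge\left(1+\sqrt{\frac{\log n}m}\right)\|D\Gamma e_1\| .
\]
\end{Proposition}

\begin{proof}
Identify $\R^n$ with $(\R^k)^k$ and let $\|(x_1,\dots,x_k)\|=\max_l\|x_l\|_2$. Then $R=1$ and $\E\|G\|\sim\sqrt k$. Let $Z=(\sqrt{1+\eta_l}\,G_l)_{l=1}^k$, where the $\eta_l$ are random signs, the $G_l$ are standard gaussian vectors in $\R^k$, and all are independent. This vector is isotropic and symmetric. It is subgaussian because, given the signs, it is gaussian with covariance at most $2I$.

Let $X$ have independent coordinates. The first is a random sign. The second takes each of the values $\pm b$ with probability $1/(2b^2)$ and vanishes otherwise, where $b$ is a large absolute constant. In this proof $c$ and $C$ do not depend on $b$.

Let $J$ be the set of indices $i$ for which the second coordinate of $X_i$ is nonzero, and put $\omega=\sqrt{(\log k)/m}$. By Chebyshev's inequality, with probability at least $0.9$ we have $\|\Gamma^T\Gamma-I\|_{\op}\le C_3(b)/\sqrt m$. When $k$ is large this implies that $|b^2|J|/m-1|\le\omega$. If $C_2$ is large in terms of $b$, then also $b\omega\le1$ and $\log k\le|J|\le2m/b^2$. Fix such a realization of $\Gamma$.

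Given the signs $\eta_{il}$ that appear in $Z_1,\dots,Z_m$, the $l$-th blocks of $D\Gamma e_1$ and $D\Gamma e_2$ are multiples of standard gaussian vectors in $\R^k$. The squares of the multiples are, respectively,
\[
1+\frac1m\sum_{i=1}^m\eta_{il}
\qquad\text{and}\qquad
\frac{b^2|J|}m\Big(1+\frac1{|J|}\sum_{i\in J}\eta_{il}\Big).
\]
Each of the following three events has probability tending to $1$ as $k\to\infty$.
\begin{enumerate}
\item[(i)] The squared Euclidean norms of all the $2k$ gaussian vectors are $k(1\pm C\omega)$. This follows from gaussian concentration, since $m\le k$.
\item[(ii)] For every $l$, $\frac1m\sum_i\eta_{il}\le2\omega$. This follows from Hoeffding's inequality.
\item[(iii)] For some $l$, $\frac1{|J|}\sum_{i\in J}\eta_{il}\ge c\sqrt{(\log k)/|J|}\ge cb\omega/2$. Indeed, since $|J|\ge\log k$, the lower tail bound for Bernoulli sums \cite{MS} shows that each $l$ has this property with probability at least $k^{-1/2}$, and these $k$ events are independent.
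\end{enumerate}
On their intersection,
\[
\frac{\|D\Gamma e_2\|^2}{\|D\Gamma e_1\|^2}\ge\frac{(1-\omega)(1+cb\omega/2)(1-C\omega)}{(1+2\omega)(1+C\omega)}\ge1+4\omega\ge(1+\sqrt2\,\omega)^2,
\]
provided that $b$ is large enough. Since $\log n=2\log k$, this is the claim.
\end{proof}

In this example, take $\eps=\delta\sqrt{(\log n)/m}$ for a small constant $\delta>0$ and let $n$ be large. Then $\rho\le\eps$ and $d\le\eps^2d^\ast(K)$, but the relative oscillation of $\|D\Gamma u\|$ on the sphere is at least $\eps/\delta$. Hence the requirement that $m$ be at least of order $\eps^{-2}\log n$ in Theorem \ref{thm:main} cannot be relaxed.

\begin{thebibliography}{99}

\bibitem{AZ} P.~Abdalla and N.~Zhivotovskiy. Covariance estimation: optimal dimension-free guarantees for adversarial corruption and heavy tails. arXiv:2205.08494.

\bibitem{AGM} S.~Artstein-Avidan, A.~Giannopoulos and V.~D.~Milman. \emph{Asymptotic Geometric Analysis, Part I}. American Mathematical Society, 2015.

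\bibitem{BM} D.~Bartl and S.~Mendelson. Optimal non-gaussian Dvoretzky-Milman embeddings. arXiv:2309.12069.

\bibitem{Bo} E.~Bolthausen. An estimate of the remainder in a combinatorial central limit theorem. \emph{Z. Wahrsch. Verw. Gebiete}, 66:379--386, 1984.

\bibitem{Br} S.~Brazitikos. A quantitative reverse Harg\'e inequality and applications in convex geometry. arXiv:2612.43060.

\bibitem{Ca} L.~A.~Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.}, 214:547--563, 2000.

\bibitem{Cat} O.~Catoni. PAC-Bayesian bounds for the Gram matrix and least squares regression with a random design. arXiv:1603.05229.

\bibitem{Ch} S.~Chatterjee. An error bound in the Sudakov-Fernique inequality. arXiv:math/0510424.

\bibitem{CCK} V.~Chernozhukov, D.~Chetverikov and K.~Kato. Comparison and anti-concentration bounds for maxima of Gaussian random vectors. \emph{Probab. Theory Related Fields}, 162:47--70, 2015.

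\bibitem{DKP} I.~Diakonikolas, D.~M.~Kane and A.~Pensia. Outlier robust mean estimation with subgaussian rates via stability. In \emph{Advances in Neural Information Processing Systems 33}, 2020.

\bibitem{Dv} A.~Dvoretzky. Some results on convex bodies and Banach spaces. In \emph{Proc. Internat. Sympos. Linear Spaces}, pages 123--160, Jerusalem, 1961.

\bibitem{FK} X.~Fang and Y.~Koike. High-dimensional central limit theorems by Stein's method. \emph{Ann. Appl. Probab.}, 31:1660--1686, 2021.

\bibitem{Go} Y.~Gordon. Some inequalities for Gaussian processes and applications. \emph{Israel J. Math.}, 50:265--289, 1985.

\bibitem{vH} R.~van Handel. On the subgaussian comparison theorem. arXiv:2512.18588.

\bibitem{HST} D.~M.~Hua, A.~Song and S.~Tudose. On Talagrand's convexity conjecture. arXiv:2605.10908.

\bibitem{Me} S.~Mendelson. An isomorphic Dvoretzky-Milman Theorem using general random ensembles. arXiv:2010.14404.

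\bibitem{Mi} V.~D.~Milman. A new proof of A.~Dvoretzky's theorem on cross-sections of convex bodies. \emph{Funkcional. Anal. i Prilo\v zen.}, 5(4):28--37, 1971.

\bibitem{MS} S.~J.~Montgomery-Smith. The distribution of Rademacher sums. \emph{Proc. Amer. Math. Soc.}, 109:517--522, 1990.

\bibitem{Ol} R.~I.~Oliveira. The lower tail of random quadratic forms, with applications to ordinary least squares and restricted eigenvalue properties. arXiv:1312.2903.

\bibitem{PV} G.~Paouris and P.~Valettas. Dichotomies, structure, and concentration in normed spaces. arXiv:1708.05149.

\bibitem{Tr} J.~A.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12:389--434, 2012.

\end{thebibliography}

\end{document}
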